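\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qp}{{\Q_p}}
\newcommand{\Zp}{{\Z_p}}
\newcommand{\bQ}{{\overline\Q}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Iw}{\mathrm{Iw}}
\numberwithin{equation}{subsection}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Signed Selmer groups over Galois number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with $a_p=0$ at a good odd prime $p$, and let $F/\Q$ be a Galois extension in which $p$ splits completely. We show that over the cyclotomic $\Zp$-extension of $F$ some signed Selmer group of $E$ has the same corank as the fine Selmer group. We also prove an analogue for $\mu$-invariants, and give a criterion for cotorsion that allows positive rank and does not involve $p$-adic heights.
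\end{abstract}
\maketitle

\section{Introduction}

The cyclotomic main conjecture for an elliptic curve begins with the assertion that a certain Selmer group is cotorsion over the Iwasawa algebra $\Lambda$. Over abelian fields and at good primes this comes from Kato's Euler system \cite{Kato} and Rohrlich's non-vanishing theorem \cite{Rohr}. Skinner \cite{Sk} carries it, together with the main conjecture, to primes of multiplicative reduction by means of congruences. Over a general number field neither of the two inputs is available. This note concerns what can be done without them at supersingular primes.

Let $E/\Q$ be an elliptic curve and let $p$ be an odd prime of good reduction with $a_p=0$. Let $F/\Q$ be a finite Galois extension, with group $G$, in which $p$ splits completely. Let $F_\infty$ be its cyclotomic $\Zp$-extension and put $\Lambda=\Zp[\![\Gal(F_\infty/F)]\!]$. For each vector of signs $\eps=(\eps_v)_{v\mid p}$, Kobayashi's local conditions \cite{Kob} define a signed Selmer group over $F_\infty$. Its Pontryagin dual $X^\eps$ surjects onto the dual $X^0$ of the fine Selmer group.

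Each $X^\eps$ is expected to be $\Lambda$-torsion. The assertion that $X^0$ is $\Lambda$-torsion is the weak Leopoldt conjecture for $E$ over $F_\infty$. It looks much weaker, as it says nothing about how global classes lie relative to the signed local conditions. We show that for suitable signs the two assertions are equivalent.

\begin{mainthm}\label{thmA}
There is a vector of signs $\eps$ such that
$$\rank_\Lambda X^\eps=\rank_\Lambda X^0.$$
The sign at any one place above $p$ can be prescribed. In particular, the weak Leopoldt conjecture for $E$ over $F_\infty$ holds if and only if some signed Selmer group is cotorsion, and in that case at least two are.
\end{mainthm}

Conjecture A of Coates and Sujatha \cite{CS} predicts that $X^0$ is finitely generated over $\Zp$. It too is equivalent to a statement about signed Selmer groups.

\begin{mainthm}\label{thmB}
The following are equivalent:
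\begin{itemize}
\item[\rm (i)] $X^0$ is finitely generated over $\Zp$;
\item[\rm (ii)] for some $\eps$, the module $X^\eps$ is $\Lambda$-torsion with $\mu$-invariant zero.
\end{itemize}
If these hold, and both signed Selmer groups of $E$ over $\Q_\infty$ have $\mu$-invariant zero, then the sign at any one place can be prescribed in {\rm (ii)}.
\end{mainthm}

\noindent Geng and Zhai \cite[Thm.~1.2]{GZ} have shown that the last hypothesis holds for all but finitely many supersingular primes of $E$.

Theorem \ref{thmA} also yields cases of cotorsion in which $G$ is arbitrary and $E(F)$ may have large rank.

\begin{mainthm}\label{thmC}
Suppose that
\begin{itemize}
\item[\rm (i)] $E$ does not have complex multiplication;
\item[\rm (ii)] $\Sha(E/F)[p^\infty]$ is finite;
\item[\rm (iii)] no irreducible representation of $G$ occurs more than once in $E(F)\otimes\C$.
\end{itemize}
Then $X^\eps$ is $\Lambda$-torsion for at least two vectors of signs $\eps$.
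\end{mainthm}

\noindent The usual route to cotorsion in positive rank assumes that a $p$-adic height pairing is non-degenerate. No such assumption is made here.

The proofs are short. Let $d=[F:\Q]$. Global duality shows that the global Iwasawa cohomology has an image of rank $d$ in the semi-local cohomology at $p$, which has rank $2d$. The signed Coleman maps give $2d$ linear forms on this image, two for each place. Some $d$ of them are therefore independent, but a signed Selmer group requires exactly one from each place. Rado's theorem reduces the existence of such a choice to a family of inequalities. These follow from submodularity and the transitivity of $G$ on the places above $p$.

The closest earlier work is that of Kobayashi \cite{Kob}, who treats $F=\Q$, and of Iovita and Pollack \cite{IP}, who study signed Selmer groups over fields in which $p$ splits. Selmer groups attached to a choice of half of a set of Coleman maps appear in the work of B\"uy\"ukboduk and Lei \cite{BL}. The use of multiplicity one in the proof of Theorem \ref{thmC} is the device of Ax and Brumer \cite{Br}. The submodularity argument is standard in matroid theory; what is new is its application to the choice of signs.

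These results fall short of the main open problems in the subject. They do not prove the weak Leopoldt conjecture or Conjecture A. They do not show that $\eps$ can be taken constant, which is what an application to the finite generation of $E(F_\infty)$ would need. They also say nothing about the non-vanishing of the $\mathcal L$-invariant assumed in \cite[Thm.~B]{Sk}.

\section{Collecting the ingredients}

Keep the notation of the introduction. Put $T=T_pE$, $V=T\otimes\Qp$, and $W=E[p^\infty]$. Fix a finite set $\Sigma$ of primes containing $p$, the primes of bad reduction, and the primes ramified in $F$. For a subfield $L$ of the maximal extension $\Q_\Sigma$ of $\Q$ unramified outside $\Sigma$ and $\infty$, write $G_\Sigma(L)=\Gal(\Q_\Sigma/L)$.

As $p$ is unramified in $F$ and totally ramified in $\Q_\infty$, we have $\Gal(F_\infty/\Q)=G\times\Gamma$ with $\Gamma=\Gal(\Q_\infty/\Q)$, and $\Lambda=\Zp[\![\Gamma]\!]$. Let $F_n$ be the $n$th layer of $F_\infty/F$. Let $P$ be the set of the $d$ places of $F$ above $p$. Each is totally ramified in $F_\infty$.

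Let $Q$ be the fraction field of $\Lambda$. Let $R$ be the localization of $\Lambda$ at the prime ideal $p\Lambda$. This is a discrete valuation ring, and we denote its residue field by $\kappa$. A finitely generated $\Lambda$-module $M$ is finitely generated over $\Zp$ if and only if $M\otimes_\Lambda R=0$, that is, if and only if it is torsion with $\mu$-invariant zero.

\subsection{Signed local conditions}

Let $k_n$ be the $n$th layer of the cyclotomic $\Zp$-extension $k_\infty$ of $\Qp$. Let $E^+(k_n)$, resp.\ $E^-(k_n)$, be the group of points of $E(k_n)$ whose trace to $k_{m+1}$ lies in $E(k_m)$ for every even, resp.\ odd, $m$ with $0\le m<n$. Put $\CH_p=\varprojlim_n H^1(k_n,T)$. Let $\CH_p^\pm\subset\CH_p$ be the annihilator of $E^\pm(k_\infty)\otimes\Qp/\Zp$ under local Tate duality.

We use the following facts, with the Coleman maps labelled according to their kernels.

\begin{prop}[\cite{Kob}, {\cite[Prop.~1.2]{KP}}]\label{local}
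There are $\Lambda$-linear maps $\Col^\pm:\CH_p\to\Lambda$ with kernels $\CH_p^\pm$ such that:
\begin{itemize}
\item[\rm (a)] $(\Col^+,\Col^-):\CH_p\to\Lambda^2$ is injective, with cokernel isomorphic to $\Zp$;
\item[\rm (b)] neither map vanishes on the image of $\varprojlim_n H^1(G_\Sigma(\Q_n),T)$.
\end{itemize}
\end{prop}

\noindent Part (b) holds because the two maps send Kato's zeta element to Pollack's signed $p$-adic $L$-functions, which are non-zero by Rohrlich's theorem.

For $v\in P$, the completion $F_{n,v}$ is the completion $k_n$ of $\Q_n$. So the semi-local Iwasawa cohomology at $p$ is
$$\CH=\bigoplus_{v\in P}\CH_p,$$
and $G$ acts on it by permuting the factors. Write $\Col_v^\pm:\CH\to\Lambda$ for $\Col^\pm$ applied to the factor indexed by $v$. Then
\begin{equation}\label{equiv}
\Col^\pm_{gv}(gz)=\Col_v^\pm(z)\qquad(g\in G,\ z\in\CH).
\end{equation}
By Proposition \ref{local}(a), the $2d$ maps $\Col_v^\pm$ identify $\CH\otimes_\Lambda R$ with $R^{2d}$.

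\subsection{Selmer groups and global duality}

Let $\Sel^\rel\subset H^1(G_\Sigma(F_\infty),W)$ consist of the classes that are trivial at every place above $\Sigma\setminus\{p\}$. The signed Selmer group $\Sel^\eps\subset\Sel^\rel$ consists of the classes whose restriction at each $v\in P$ lies in $E^{\eps_v}(k_\infty)\otimes\Qp/\Zp$. The fine Selmer group $\Sel^0$ consists of those that are trivial at each $v\in P$. Their Pontryagin duals $X^\rel$, $X^\eps$, and $X^0$ are finitely generated $\Lambda$-modules. The choice of convention for the $\Gamma$-action on duals affects neither ranks nor $\mu$-invariants.

Put $H^j_\Iw=\varprojlim_nH^j(G_\Sigma(F_n),T)$, and let $I\subset\CH$ be the image of $H^1_\Iw$. Since $E$ is defined over $\Q$, the submodule $I$ is stable under $G$. Poitou--Tate duality gives exact sequences
\begin{gather}
0\to\CH/I\to X^\rel\to X^0\to0,\label{PT1}\\
I\to\bigoplus_{v\in P}\CH_p/\CH_p^{\eps_v}\to X^\eps\to X^0\to0,\label{PT2}\\
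0\to X^0\to H^2_\Iw\to\bigoplus_{w}H^0(F_{\infty,w},W)^\vee,\label{PT3}
\end{gather}
where $w$ runs over the finitely many places of $F_\infty$ above $\Sigma$. For the first two, see \cite[Thm.~1.7.3]{Rubin}. The last term of \eqref{PT3} is finitely generated over $\Zp$, so
\begin{equation}\label{H2}
X^0\otimes_\Lambda R\cong H^2_\Iw\otimes_\Lambda R.
\end{equation}

\begin{prop}\label{half}\hfill
\begin{itemize}
\item[\rm (a)] The span of $I$ in $\CH\otimes_\Lambda Q$ has dimension $d$.
\item[\rm (b)] If $X^0$ is finitely generated over $\Zp$, then the span of the image of $I$ in $\CH\otimes_\Lambda\kappa$ has dimension $d$.
\end{itemize}
\end{prop}

\begin{proof}
Put $Y^j=H^j(G_\Sigma(F_\infty),W)^\vee\otimes_\Lambda R$. For $w\nmid p$ the group $H^1(F_{\infty,w},W)$ is cofinitely generated over $\Zp$. Hence $X^\rel\otimes_\Lambda R\cong Y^1$. The global Euler characteristic formula \cite[Prop.~3]{Gr} gives
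$$\rank_R Y^1-\rank_R Y^2=d.$$
Jannsen's spectral sequence \cite{Ja},
$$\mathrm{Ext}^i_\Lambda\bigl(H^j(G_\Sigma(F_\infty),W)^\vee,\Lambda\bigr)\Longrightarrow H^{i+j}_\Iw,$$
degenerates over the discrete valuation ring $R$. Together with \eqref{H2} it yields an exact sequence
\begin{equation}\label{Jannsen}
0\to\mathrm{Ext}^1_R(Y^1,R)\to X^0\otimes_\Lambda R\to\mathrm{Hom}_R(Y^2,R)\to0.
\end{equation}
Thus $\rank_RY^2=\rank_\Lambda X^0$, and so $\rank_\Lambda X^\rel=d+\rank_\Lambda X^0$. By \eqref{PT1}, $\CH/I$ has rank $d$. As $\CH$ has rank $2d$, this proves (a).

Now suppose that $X^0\otimes_\Lambda R=0$. Then $Y^1$ is free over $R$ by \eqref{Jannsen}, and $(\CH/I)\otimes_\Lambda R\cong Y^1$ by \eqref{PT1}. So $(\CH/I)\otimes_\Lambda\kappa$ has dimension $d$, while $\CH\otimes_\Lambda\kappa$ has dimension $2d$. This proves (b).
\end{proof}

\subsection{Choosing one linear form at each place}

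We need Rado's theorem \cite{Rado}, which is the following. Let $(A_v)_{v\in P}$ be a finite family of finite subsets of a vector space. One can choose linearly independent vectors $a_v\in A_v$ if and only if, for every $S\subset P$, the span of $\bigcup_{v\in S}A_v$ has dimension at least $\#S$.

\begin{lem}\label{choice}
Let a group $G$ act transitively on a set $P$ of $d$ elements, and linearly on a $d$-dimensional vector space $U$ over a field. Let $x_v^+,x_v^-$, for $v\in P$, be linear forms that span the dual of $U$ and satisfy $x_{gv}^\pm(gz)=x_v^\pm(z)$ for all $g\in G$ and $z\in U$. Call $\eps\in\{+,-\}^P$ \emph{good} if $(x_v^{\eps_v})_{v\in P}$ is a basis of the dual of $U$.
\begin{itemize}
\item[\rm (a)] A good $\eps$ exists.
\item[\rm (b)] If all the $x_v^\pm$ are non-zero, then for every $v_0\in P$ and every sign $s$ there is a good $\eps$ with $\eps_{v_0}=s$.
\end{itemize}
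\end{lem}

\begin{proof}
For $S\subset P$ put
$$\delta(S)=\dim\langle x_v^+,x_v^-:v\in S\rangle-\#S.$$
This function is $G$-invariant, vanishes on $\emptyset$ and on $P$, and satisfies
$$\delta(S\cup S')+\delta(S\cap S')\le\delta(S)+\delta(S').$$
By this inequality, the subsets at which $\delta$ attains its minimum are closed under unions. So there is a largest such subset. It is $G$-stable, and hence equal to $\emptyset$ or $P$. The minimum of $\delta$ is therefore $0$, and (a) follows from Rado's theorem.

For (b), note that the set of good vectors is $G$-stable. By transitivity it suffices to show that each sign occurs at some place in some good vector. This is clear unless the vector provided by (a) is constant. By symmetry we may then assume that all its entries are $+$. Write
$$x_v^-=\sum_{w\in P}m_{vw}x_w^+,$$
and form the directed graph on $P$ with an edge from $v$ to $w$ whenever $m_{vw}\neq0$, loops allowed.

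Every vertex has an outgoing edge, because $x_v^-\neq0$. So the graph contains a directed cycle. Let $S$ be the set of vertices of a shortest one. The only edges between vertices of $S$ are those of the cycle, since any other would produce a shorter cycle. Hence $\det(m_{vw})_{v,w\in S}$ is, up to sign, the product of the $m_{vw}$ along the cycle, and it is non-zero. It follows that the vector equal to $-$ on $S$ and to $+$ elsewhere is good.
\end{proof}

\section{Putting the ingredients together}

\subsection{Proof of Theorem \ref{thmA}}

Let $U$ be the span of $I$ in $\CH\otimes_\Lambda Q$, and let $x_v^\pm$ be the restriction of $\Col_v^\pm$ to $U$. The space $U$ is $G$-stable, and it has dimension $d$ by Proposition \ref{half}(a). The forms $x_v^\pm$ span its dual by Proposition \ref{local}(a), and they are equivariant by \eqref{equiv}. They are all non-zero, as one sees from Proposition \ref{local}(b) by restricting classes from $\Q_n$ to $F_n$.

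Lemma \ref{choice} now gives an $\eps$, with prescribed sign at any one place, for which
$$U\to\bigoplus_{v\in P}(\CH_p/\CH_p^{\eps_v})\otimes_\Lambda Q\cong Q^d$$
is an isomorphism. By \eqref{PT2}, $X^\eps\otimes_\Lambda Q\cong X^0\otimes_\Lambda Q$. Prescribing each of the two signs at one place gives two such vectors. Finally, if any $X^\eps$ is torsion, then so is its quotient $X^0$. \qed

\subsection{Proof of Theorem \ref{thmB}}

Since $X^0$ is a quotient of $X^\eps$, (ii) implies (i).

Assume (i). Let $U$ be the span of the image of $I$ in $\CH\otimes_\Lambda\kappa$. It is $G$-stable, and it has dimension $d$ by Proposition \ref{half}(b). The reductions of the $\Col_v^\pm$ are coordinates on $\CH\otimes_\Lambda\kappa$, so their restrictions $x_v^\pm$ span the dual of $U$. By Lemma \ref{choice}(a) there is an $\eps$ for which
$$I\otimes_\Lambda R\to\bigoplus_{v\in P}(\CH_p/\CH_p^{\eps_v})\otimes_\Lambda R\cong R^d$$
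is surjective modulo $p$. By Nakayama's lemma it is surjective. Then \eqref{PT2} gives $X^\eps\otimes_\Lambda R\cong X^0\otimes_\Lambda R=0$, which is (ii).

Suppose also that both signed Selmer groups over $\Q_\infty$ have $\mu$-invariant zero. They are cotorsion by \cite{Kob}, so their duals vanish after tensoring with $R$. The sequence \eqref{PT2} for the field $\Q$ then shows that each of $\Col^\pm$ takes a value outside $p\Lambda$ on some global class over $\Q$. Restricting these classes to $F$ shows that every $x_v^\pm$ is non-zero. Lemma \ref{choice}(b) therefore applies, and the sign at one place can be prescribed. \qed

\subsection{Proof of Theorem \ref{thmC}}

By Theorem \ref{thmA} it suffices to show that $X^0$ is torsion. We use the following case of the $p$-adic analytic subgroup theorem \cite{FP}: on an elliptic curve over $\bQ$ without complex multiplication, the $p$-adic elliptic logarithms of $\Z$-linearly independent algebraic points are linearly independent over $\bQ$.

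Fix an embedding $\bQ\hookrightarrow\bQ_p$ and an invariant differential of $E$ over $\Q$. The logarithms at the places above $p$ define a $G$-equivariant map
$$E(F)\otimes\bQ_p\to\bigoplus_{v\in P}\bQ_p.$$
By (iii), its kernel is a sum of isotypic components of $E(F)\otimes\bQ_p$. It is therefore spanned by elements of $E(F)\otimes\bQ$. A non-zero element of this kind would give a $\bQ$-linear relation among the logarithms of a basis of $E(F)$ modulo torsion. By (i) and the theorem just quoted, there is no such relation. So the map is injective.

By (ii), the Bloch--Kato Selmer group $H^1_f(F,V)$ equals $E(F)\otimes\Qp$. A class in $H^1(G_\Sigma(F),V)$ that is trivial at all places above $\Sigma$ lies in this group, and so it is zero by the preceding paragraph. Poitou--Tate duality then shows that $H^2(G_\Sigma(F),V)$ injects into the sum of the groups $H^2(F_w,V)$ for $w$ above $\Sigma$. Each of these is dual to $H^0(F_w,V)$, which vanishes because $E(F_w)$ has finite torsion. Hence $H^2(G_\Sigma(F),T)$ is finite.

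As $p$ is odd, $G_\Sigma(F)$ has $p$-cohomological dimension at most two. So $H^2(G_\Sigma(F),T)$ is the module of $\Gamma$-coinvariants of $H^2_\Iw$. It follows that $H^2_\Iw$ is $\Lambda$-torsion, and by \eqref{PT3} so is $X^0$. \qed

\end{document}
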